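\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Periods of matrices]{An elementary proof of the lower bound for periods of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Corvaja, Rudnick and Zannier proved that the order modulo $N$ of a
nonsingular integer matrix grows faster than every multiple of
$\log N$, unless the matrix belongs to an explicit exceptional family.
Their proof depends on the Subspace Theorem over number fields.

We give a short self-contained proof. It uses Siegel's lemma and a zero
estimate obtained by repeatedly taking discriminants. Neither the
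Subspace Theorem, nor Roth's theorem or lemma, nor linear forms in
logarithms are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonsingular square matrix $A$ with integer entries. For $N\geq1$
write $\ord(A,N)$ for the smallest $n\geq 1$ with $A^n\equiv I \pmod N$,
with the value $\infty$ if there is no such $n$. The entries of $A^n$
grow at most exponentially, so $\ord(A,N)\gg\log N$ whenever $A$ has
infinite order. The example $A=(a)$, $N=a^n-1$ shows that this cannot
always be improved.

Following Corvaja, Rudnick and Zannier \cite{CRZ}, call $A$
{\em exceptional} if it has finite order, or if it is diagonalizable
and, for some $r\geq1$, every eigenvalue of $A^r$ is an integral power
of one number $\mu$, where
\begin{enumerate}
\item $\mu$ is a rational integer greater than $1$, or
\item $\mu\neq\pm1$ is a unit of a real quadratic field.
\end{enumerate}
Such matrices have period $O(\log N)$ for infinitely many $N$
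\cite[\S4]{CRZ}. The main theorem of \cite{CRZ} says that no others do.

\begin{thm}\label{Thm1}
If $A$ is not exceptional, then $\ord(A,N)/\log N\to\infty$ as
$N\to\infty$.
\end{thm}

As in \cite{CRZ}, we obtain it from an estimate for $\gcd(A^n-I)$, the
largest integer dividing every entry of $A^n-I$.

\begin{thm}\label{Thm2}
If $A$ is not exceptional and $\epsilon>0$, then
$\gcd(A^n-I)<\exp(\epsilon n)$ for all large $n$.
\end{thm}

The difficult case is that of two multiplicatively independent
eigenvalues $\alpha,\beta$. For rational integers it was settled by
Bugeaud, Corvaja and Zannier \cite{BCZ} with the Subspace Theorem. For
algebraic eigenvalues, \cite{CRZ} quotes an inequality for $S$-units
\cite[Proposition~2]{CZ}. The proof of that inequality combines the
Subspace Theorem over number fields, including finite places, with
Ridout's theorem and Lang's theorem on $S$-unit points of curves. The
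later treatments known to us, such as \cite{Levin,Xiao}, also rest on
the Subspace Theorem; see \cite{CZ2} for a recent account.

In this note we treat the difficult case directly. Suppose that the gcd
exceeds $\exp(\epsilon n)$ at $m$ widely spaced exponents
$n_1,\dots,n_m$, and let $L$ be a common multiple of them. For a
polynomial in two variables, membership in the ideal
$(X^{n_k}-1,Y^{n_k}-1)^{L/n_k}$ amounts to $O(L^2)$ linear conditions.
All $m$ sets of conditions can therefore be met in degree
$O(\sqrt m\,L)$. This suggests looking for a polynomial whose value at
$(\alpha,\beta)$ has size $\exp O(\sqrt m\,L)$ but is divisible by an
integer of size $\exp(\epsilon mL)$. For large $m$ that is absurd,
provided the value is not zero. To secure this we give each exponent
its own pair of variables and use the zero estimate of Lemma~\ref{zero}.

{\bf Sources of the method:} The use of many widely spaced solutions,
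an auxiliary polynomial and its index is due to Roth \cite{Roth}.
Restricting the monomials so as to exploit the multiplicative shape of
the solutions is an idea found in Ridout \cite{Ridout}. Faltings and
W\"ustholz \cite{FW} ran Roth's method directly on products of
varieties. Lemma~\ref{zero} is a crude relative of Roth's lemma and of
Faltings' product theorem \cite{Faltings,Evertse}. Cutting down by
derivatives is familiar from the latter, and treating irreducible
factors separately from Viola's work on Dyson's lemma \cite{Viola}. We
have not seen the proof by discriminants elsewhere. The reductions in
Sections~\ref{sec2} and~\ref{sec4} are those of \cite{CRZ}, rewritten
without valuations. Our contribution is Section~\ref{sec3}.

\section{Proof of Theorem~\ref{Thm2}}\label{sec2}

Divisibility is always meant in the ring of all algebraic integers. If
a positive integer $N$ divides an algebraic integer $z\neq0$, then some
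conjugate of $z$ has modulus at least $N$, as one sees from the norm of
$z/N$.

Let $A$ have infinite order, put $N_n=\gcd(A^n-I)$, and suppose that
$N_n\geq\exp(\epsilon n)$ for infinitely many $n$. We must show that
$A$ is exceptional. The matrix $(A^n-I)/N_n$ is integral, so its
eigenvalues are algebraic integers. Thus $N_n$ divides $\alpha^n-1$ for
every eigenvalue $\alpha$ of $A$.

If $A$ were not diagonalizable, there would be an eigenvalue $\alpha$
and vectors $x\neq0$ and $y$ of algebraic integers with $Ax=\alpha x$
and $Ay=\alpha y+x$. By the identity
$$
(A^n-I)y=(\alpha^n-1)y+n\alpha^{n-1}x,
$$
$N_n$ would divide $n\alpha^nx$, and hence $nx$. This would give
$N_n=O(n)$. So $A$ is diagonalizable.

Any two eigenvalues are multiplicatively dependent, by the following
statement, which is proved in Section~\ref{sec3}.

\begin{prop}\label{gcd}
Let $\alpha,\beta$ be multiplicatively independent nonzero algebraic
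integers and let $\epsilon>0$. For all large $n$, every positive
integer dividing both $\alpha^n-1$ and $\beta^n-1$ is less than
$\exp(\epsilon n)$.
\end{prop}

The group $\Gamma$ generated by the eigenvalues therefore has rank at
most one. Let $r$ be the order of its torsion subgroup. Since
$A^r\neq I$, the $r$-th powers in $\Gamma$ form an infinite cyclic
group $\langle\mu\rangle$. Replacing $\mu$ by $\mu^{-1}$ if necessary,
we may assume that a positive power of $\mu$ is an eigenvalue of $A^r$,
so that $\mu$ is an algebraic integer. Galois automorphisms preserve
$\langle\mu\rangle$, and so send $\mu$ to $\mu^{\pm1}$. If $\mu$ is
rational, the eigenvalues of $A^{2r}$ are powers of the integer
$\mu^2>1$. Otherwise $\mu$ is a quadratic unit of infinite order, and
its field must be real. In both cases $A$ is exceptional. \qed

\section{Proof of Proposition~\ref{gcd}}\label{sec3}

For a polynomial $P$ in variables $T_j$, let $\deg P$ be its total
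degree, $\deg_jP$ its degree in $T_j$, and $\|P\|$ the sum of the
moduli of its coefficients. We take for granted four elementary facts;
see \cite{Mahler} and \cite[\S\S1.5, 1.6, 2.9]{BG}.
\begin{itemize}
\item (Mahler) The Mahler measure $M$ is multiplicative, and for
nonzero integer polynomials
$1\leq M(P)\leq\|P\|\leq 2^{\sum_j\deg_jP}M(P)$.
\item (Siegel) A system of at most $U/2$ homogeneous linear equations
in $U$ unknowns, with integer coefficients bounded by $H\geq1$, has a
nonzero integer solution bounded by $UH$.
\item (Kronecker) An algebraic number $\gamma\neq0$ which is not a root
of unity has logarithmic height $h(\gamma)>0$. In particular, if it is
integral, it has a conjugate outside the unit circle. A nonzero
$F\in\Z[T]$ with $F(\gamma^n)=0$ satisfies
$\log\|F\|\geq h(\gamma^n)=nh(\gamma)$.
\item (Liouville) For algebraic $\gamma$ there is $c_\gamma>0$ such
that $\log|F(\gamma)|\geq-c_\gamma(\deg F+\log\|F\|)$ whenever
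$F\in\Z[T]$ and $F(\gamma)\neq0$.
\end{itemize}

We begin with the zero estimate. Fix $\lambda\geq1$, a weight
$w_j\geq\lambda$ for each variable $T_j$, and a complex point
$t=(t_j)$. The {\em index} $\ind P$ of a complex polynomial is the
least value of $\sum w_ja_j$ over the monomials $\prod(T_j-t_j)^{a_j}$
occurring in its Taylor expansion at $t$, with $\ind0=\infty$. The
{\em size} of a nonzero integer polynomial is
$$
\sigma(P)=\sum_j w_j\deg_jP+\lambda\log M(P).
$$
Index and size are nonnegative and additive on products, and
\begin{equation}\label{size}
\lambda\deg P\leq\sigma(P),\qquad \lambda\log\|P\|\leq\sigma(P).
\end{equation}
A {\em $C$-relation} is a nonzero integer polynomial $F$ such that
$F(t)=0$ and $\sigma(F)\leq Cw_j$ for every variable $T_j$ occurring in
$F$. If $T_j$ and $T_l$ occur in a $C$-relation $F$, then
\begin{equation}\label{rel}
w_l\leq Cw_j,\qquad \deg_jF\leq C,\qquad \log\|F\|\leq Cw_j/\lambda .
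\end{equation}

\begin{lem}\label{zero}
Let $B\geq1$. If a nonzero integer polynomial $P$ involving at most $s$
variables satisfies $\sigma(P)<B\ind P$, then there is a $C$-relation
with $C=(80B)^{2^s}$.
\end{lem}

\begin{proof}
We use induction on $s$. For $s=0$ the hypothesis cannot hold. By
additivity some irreducible factor of $P$ satisfies the hypothesis, so
we may take $P$ irreducible. Put $J=\ind P$. Then $J>0$, that is,
$P(t)=0$. If $J\leq2w_j$ for every $T_j$ occurring in $P$, then $P$
itself is a $2B$-relation and we are done.

Otherwise choose $j$ with $r=\deg_jP\geq1$ and $w_j<J/2$. Let $\Delta$
be the resultant of $P$ and $P'=\partial P/\partial T_j$ with respect
to $T_j$. It is an integer polynomial in at most $s-1$ variables, and
it is nonzero because $P$ is irreducible. The Sylvester determinant has
$r-1$ rows formed from $P$ and $r$ rows formed from $P'$. Hence
$\deg_l\Delta\leq2r\deg_lP$ for all $l$, and
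$\|\Delta\|\leq r^r\|P\|^{2r}$. From \eqref{size} and
$\lambda\log r\leq rw_j\leq\sigma(P)$ we get
$$
\sigma(\Delta)\leq5r\sigma(P)<5rBJ .
$$

Resultants are invariant under translation, so we may also compute
$\Delta$ in the variable $Z=T_j-t_j$. Each row then lists the
coefficients of $1,Z,\dots,Z^{2r-2}$ in a polynomial $Z^iP$ or $Z^iP'$,
whose index is at least $J-w_j>J/2$. The entries in the column of $Z^c$
thus have index greater than $J/2-cw_j$. Since $rw_j<BJ$, this exceeds
$J/4$ for $0\leq c\leq r/(4B)$. There are more than $r/(4B)$ such
columns, so
$$
\ind\Delta>\frac{rJ}{16B}.
$$
Therefore $\sigma(\Delta)<80B^2\ind\Delta$, and the induction
hypothesis applies with $80B^2$ in place of $B$.
\end{proof}

Next comes the auxiliary polynomial. The main case of the following
lemma is $e=1$, $\xi_k=\eta_k=1$. The general case is needed only for
Lemma~\ref{curve}.

\begin{lem}\label{aux}
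Let $m,e$ be positive integers, with $m$ a square. There is a constant
$C=C(m,e)\geq1$ with the following property. Let $\lambda\geq1$. For
$1\leq k\leq m$ let $p_k,q_k\geq\lambda$ be integers, and let
$\xi_k,\eta_k$ be roots of nonzero polynomials $f_k,g_k\in\Z[T]$ of
degree at most $e$, with
$$
\log\|f_k\|\leq p_k/\lambda,\qquad \log\|g_k\|\leq q_k/\lambda .
$$
Give the variables $X_k,Y_k$ the weights $p_k,q_k$. Let
$\alpha,\beta\in\C^*$, and assume that there is no $C$-relation at
$$
t=(\alpha^{p_1},\dots,\alpha^{p_m},\beta^{q_1},\dots,\beta^{q_m}).
$$
Put $L=2\prod p_kq_k$. Then there are
$Q\in\Z[X_1,\dots,X_m,Y_1,\dots,Y_m]$, $R\in\Z[X,Y]$ and integers
$u,v\geq0$ such that:
\begin{enumerate}
\item[(a)] $Q(t)=\alpha^u\beta^vR(\alpha,\beta)\neq0$ and
$\deg R\leq6e\sqrt m\,L$;
\item[(b)] $\deg Q$, $\log\|Q\|$ and $\log\|R\|$ are at most
$CL/\lambda$;
\item[(c)] every monomial $\prod_k(X_k-\xi_k)^{a_k}(Y_k-\eta_k)^{b_k}$
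in the Taylor expansion of $Q$ at $(\xi,\eta)$ has
$p_ka_k+q_kb_k\geq L/2$ for each $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Implied constants depend only on $m$ and $e$. Put $D=3e\sqrt m\,L$ and
$$
E_p=\{i\in\Z^m:\ 0\leq p_ki_k<D\ \text{ for }k\geq2,\quad
mD\leq p\cdot i<(m+1)D\}.
$$
Every $i\in E_p$ has $0\leq i_k<d_k:=(m+1)D/p_k$ for all $k$. Choosing
$i_1$ last shows that $|E_p|=\prod_k(D/p_k)$. If we delete the $k$-th
coordinate, the image of $E_p$ has at most $(2p_k/D)|E_p|$ elements.
This is clear for $k=1$. For $k\geq2$ it holds because the $i_l$ with
$l\neq1,k$ confine $p_1i_1$ to an open interval of length $2D$. Define
$E_q$ in the same way, and consider
$$
P=\sum_{i\in E_p,\ j\in E_q}c_{ij}\prod_kX_k^{i_k}Y_k^{j_k},
$$
with $U=|E_p||E_q|\leq(D/\lambda)^{2m}$ unknown integer coefficients.
We require that, identically in the remaining variables,
\begin{equation}\label{vanish}
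\frac{\partial_{X_k}^a\partial_{Y_k}^bP}{a!\,b!}
\bigg|_{X_k=\xi_k,\ Y_k=\eta_k}=0
\qquad(1\leq k\leq m,\ \ 0\leq a<L/p_k,\ \ 0\leq b<L/q_k).
\end{equation}
For each $k$ the number of linear equations is at most
$$
\frac L{p_k}\cdot\frac L{q_k}\cdot\frac{2p_k}D\cdot\frac{2q_k}D\cdot U
=\frac{4U}{9e^2m},
$$
and their nonzero coefficients have the form
$\binom{i_k}a\binom{j_k}b\xi_k^{i_k-a}\eta_k^{j_k-b}$.

Let $\ell$ be the leading coefficient of $f_k$. For $0\leq r\leq d_k$,
division by $f_k$ writes $\ell^{d_k}\xi_k^r$ as a combination of
$1,\xi_k,\dots,\xi_k^{e-1}$ with integer coefficients bounded by
$\|f_k\|^{d_k}=\exp O(L/\lambda)$. The same applies to $\eta_k$. Each
equation is thus implied by $e^2$ equations with integer coefficients
bounded by $\exp O(L/\lambda)$. In all there are at most $4U/9$ of
these, so Siegel's lemma gives a solution $P\neq0$ with
$\log\|P\|=O(L/\lambda)$. Consequently $\sigma(P)<BL/2$ for some
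$B=B(m,e)\geq1$.

Take $C\geq(80B)^{2^{2m}}$. Lemma~\ref{zero} shows that the index of
$P$ at $t$ is less than $L/2$. So there are multi-indices $a',b'$ with
$p\cdot a'+q\cdot b'<L/2$ such that the integer polynomial
$Q=\partial_X^{a'}\partial_Y^{b'}P/(a'!\,b'!)$ does not vanish at $t$.
By \eqref{vanish}, $P$ satisfies (c) with $L$ in place of $L/2$, and so
$Q$ satisfies (c). By the definition of $E_p$ and $E_q$,
$$
Q(X^{p_1},\dots,X^{p_m},Y^{q_1},\dots,Y^{q_m})
=X^{mD-p\cdot a'}\,Y^{mD-q\cdot b'}R(X,Y),
$$
where $R$ is a polynomial of degree less than $D$ in each variable.
This gives (a). Finally $\|R\|\leq\|Q\|\leq2^{\deg P}\|P\|$, so (b)
follows from \eqref{size}.
\end{proof}

Multiplicative independence serves only to exclude relations between
$\alpha^n$ and $\beta^n$.

\begin{lem}\label{curve}
Let $\alpha,\beta$ be as in Proposition~\ref{gcd} and let $K>0$. If
$\lambda$ is large enough and $n\geq\lambda$, then
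$F(\alpha^n,\beta^n)\neq0$ for every nonzero $F\in\Z[X,Y]$ with partial
degrees at most $K$ and $\log\|F\|\leq Kn/\lambda$.
\end{lem}

\begin{proof}
Otherwise, for $n$ in an infinite set $\mathcal N$, there are nonzero
integer polynomials $F_n$ of bounded degree with $\log\|F_n\|=o(n)$ and
$F_n(\alpha^n,\beta^n)=0$. We may assume that the same monomials
$X^iY^j$ occur in all of them and, after a Galois conjugation, that
$|\alpha|>1$. The elements of modulus $1$ in
$\langle\alpha,\beta\rangle\cong\Z^2$ then form a cyclic group
$\langle\gamma\rangle$, where $\gamma$ is $1$ or has infinite order.
The numbers $\alpha^i\beta^j$ attached to our monomials are distinct.
Write those of largest modulus as $\omega\gamma^l$, with $\omega$ fixed
and $l\geq0$, taking $l=0$ if $\gamma=1$. Let $e$ be the largest $l$
that appears. Dividing $F_n(\alpha^n,\beta^n)=0$ by $\omega^n$ gives
$$
|G_n(\gamma^n)|\leq\|F_n\|\rho^n ,
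$$
where $0<\rho<1$ is fixed and $G_n\in\Z[T]$ is nonzero of degree $e$,
with $\|G_n\|\leq\|F_n\|$. For large $n$ the right side is less than
$\rho^{n/2}<1$. Hence $e\geq1$, and $\gamma$ has infinite order. On
factoring $G_n$ we find a root $\zeta_n$ with
\begin{equation}\label{close}
|\gamma^n-\zeta_n|\leq\exp(-\delta n),\qquad
\delta=-\frac{\log\rho}{2e}>0 .
\end{equation}

Fix a square $m$, let $C=C(m,e)$, and take any
$\lambda>\max(C,C/h(\gamma))$. Choose $p_1,q_1,\dots,p_m,q_m$ in
$\mathcal N$, each at least $\lambda$ times the preceding one, and so
large that $n\geq\lambda$, $\log\|G_n\|\leq n/\lambda$ and
\eqref{close} hold when $n$ is any of them. By \eqref{rel}, a
$C$-relation at
$t=(\gamma^{p_1},\dots,\gamma^{p_m},\gamma^{q_1},\dots,\gamma^{q_m})$
would involve a single variable, of weight $n$ say, and would give
$nh(\gamma)\leq Cn/\lambda$. So there is none, and Lemma~\ref{aux}
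applies to the pair $\gamma,\gamma$ with $\xi_k=\zeta_{p_k}$ and
$\eta_k=\zeta_{q_k}$.

Since $|\xi_k|,|\eta_k|\leq2$, the moduli of the Taylor coefficients of
$Q$ at $(\xi,\eta)$ add up to at most $3^{\deg Q}\|Q\|$. By (c) and
\eqref{close}, each Taylor monomial has modulus at most
$\exp(-\delta mL/2)$ at $t$. As $|R(\gamma,\gamma)|=|Q(t)|\neq0$,
Liouville's inequality yields
$$
-c_\gamma\Big(6e\sqrt m\,L+\frac{CL}\lambda\Big)
\leq\log|R(\gamma,\gamma)|
\leq-\frac{\delta mL}2+\frac{3CL}\lambda .
$$
Dividing by $L$ and letting $\lambda\to\infty$, we obtain
$\delta\sqrt m\leq12ec_\gamma$. This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gcd}]
Suppose that, for infinitely many $n$, an integer
$N_n\geq\exp(\epsilon n)$ divides $\alpha^n-1$ and $\beta^n-1$. Fix a
square $m$, let $C=C(m,1)$, and let $\lambda>C$ be large enough for
Lemma~\ref{curve} with $K=C$. Among these $n$ choose $n_1,\dots,n_m$
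with $n_1\geq\lambda$ and $n_{k+1}\geq\lambda n_k$. Put
$p_k=q_k=n_k$, $f_k=g_k=T-1$ and $\xi_k=\eta_k=1$. By \eqref{rel}, a
$C$-relation at the point $t$ of Lemma~\ref{aux} would be a polynomial
in a single pair $X_k,Y_k$, of the kind excluded by Lemma~\ref{curve}.
So Lemma~\ref{aux} applies.

The Taylor coefficients of $Q$ at $(1,\dots,1)$ are integers. Hence (c)
shows that $Q(t)$ is divisible by
$$
\Pi=\prod_{k=1}^mN_{n_k}^{L/(2n_k)}\geq\exp(\epsilon mL/2).
$$
The numbers $\alpha,\beta$ are invertible modulo each $N_{n_k}$, and so
modulo $\Pi$. By (a), $\Pi$ divides the nonzero algebraic integer
$R(\alpha,\beta)$. If $H\geq1$ bounds the moduli of all conjugates of
$\alpha$ and $\beta$, it follows that
$$
\frac{\epsilon mL}2\leq\log\Pi\leq6\sqrt m\,L\log H+\frac{CL}\lambda .
$$
Dividing by $L$ and letting $\lambda\to\infty$, we obtain
$\epsilon\sqrt m\leq12\log H$. This is false for large $m$.
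\end{proof}

\section{Proof of Theorem~\ref{Thm1}}\label{sec4}

Let $\epsilon>0$. By Theorem~\ref{Thm2} there is a constant $c$ with
$\log\gcd(A^n-I)\leq\epsilon n+c$ for every $n\geq1$. If $n=\ord(A,N)$
is finite, then $N$ divides the positive integer $\gcd(A^n-I)$. Hence
$$
\ord(A,N)\geq\frac{\log N-c}{\epsilon}
$$
for all $N$. Since $\epsilon$ is arbitrary, the theorem follows. \qed

\section{Comments}

For multiplicatively independent rational integers $a,b>1$ the argument
is shorter still. In Lemma~\ref{curve} one has $\gamma=1$, so its proof
ends with the first displayed inequality, and Lemma~\ref{aux} is needed
only for $\xi_k=\eta_k=1$. This gives an elementary proof of the bound
$\gcd(a^n-1,b^n-1)<\exp(\epsilon n)$ of \cite{BCZ}. The rest of the
proof of Lemma~\ref{curve} is there for pairs such as
$2\pm\sqrt{-1}$, where distinct monomials can have equal moduli.

Characteristic zero enters Lemma~\ref{zero} through $\Delta\neq0$. Some
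such step is unavoidable, because the analogue of Proposition~\ref{gcd}
fails for polynomials over a finite field \cite{Silverman}.

Like the original proof, ours is ineffective: it rules out long, widely
spaced sequences of large exponents with a large gcd, but gives no
bound for a single one. It also uses that all the points
$(\alpha^n,\beta^n)$ are powers of one point. That is enough for
Theorems~\ref{Thm1} and~\ref{Thm2} in full, and we do not claim to have
reproved the more general inequality of \cite{CZ} for arbitrary pairs
of $S$-units.

\end{document}
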